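\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\POI}{\mathrm{POI}}
\newcommand{\CLQ}{\mathrm{CLIQUE}}
\newcommand{\HUB}{\mathrm{HUB}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Sharp upper tail rates for triangle counts]{Sharp upper tail rates for triangle counts in the Erd\H os--R\'enyi random graphs $G(n,m)$ and $G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

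\begin{abstract}
Let $X$ be the number of triangles in $G(n,m)$ or $G(n,p)$. We determine $\log\PP(X\ge \EE X+a)$ up to a factor $1+o(1)$, for every density $n^{-2}\le p\ll 1$ and every feasible $a\to\infty$ which is much larger than the standard deviation. The rate is the cost of the cheapest way to share the deviation between scattered triangles, a clique and a hub, and the formula remains valid on the boundaries between regimes. For $G(n,m)$ of constant density we also find the rate when $a=\Theta(n^2)$ and when $n^2\ll a\ll n^3$.
\end{abstract}

\maketitle

\section{Introduction}

How unlikely is it that a random graph has $a$ more triangles than expected? Alvarado, Gon\c calves de Oliveira and Griffiths~\cite{AGG} found the logarithm of this probability up to a constant factor, for densities between $Cn^{-1/2}(\log n)^{1/2}$ and $1/2$, and asked for its asymptotic value. For $G(n,m)$, the problem of finding the asymptotic rate at all sparse densities had been raised earlier by Goldschmidt, Griffiths and Scott~\cite{GGS}. We find the asymptotic value, and we remove the lower bound on the density. We begin with $G(n,m)$, and discuss $G(n,p)$ and its literature in Section~\ref{sec:introp}.

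\subsection{Results in $G(n,m)$}

Let $X(G)$ be the number of triangles in $G$. We count without multiplicity, so the count in~\cite{AGG} is $6X$. Let $G_m\sim G(n,m)$ and put
\[
N=\binom n2,\quad p=\frac mN,\quad q=1-p,\quad \ell=\log(1/p),\quad \mu=\binom n3p^3,\quad \mu_m=\EE X(G_m).
\]
When $p\to0$ there are three ways to obtain extra triangles. Each has a cost, which is minus the logarithm of its probability.

\textbf{Scattered triangles:} With no structure present, $X$ behaves like a Poisson variable. A gain of $x$ costs
\[
\POI(x)=\mu\,\varphi(x/\mu),\qquad\text{where }\varphi(s)=(1+s)\log(1+s)-s.
\]
For $x\ll\mu$ this is the normal rate $(1+o(1))x^2/2\mu$.

\textbf{A clique:} A clique on $(6y)^{1/3}$ vertices gives about $y$ triangles and costs
\[
\CLQ(y)=\tfrac12(6y)^{2/3}\ell.
\]

\textbf{A hub or a star:} A vertex of degree $wn\gg pn$ lies in about $w^2pn^2/2$ triangles. So we gain $\theta pn^2/2$ triangles from $\lfloor\theta\rfloor$ vertices of full degree and one further star. This takes $nh(\theta)$ edges, where $h(\theta)=\lfloor\theta\rfloor+\sqrt{\theta-\lfloor\theta\rfloor}$. The edges of a small star cost less than $\ell$ each, since its leaves may be chosen freely. Given the total deviation $a$, we therefore set
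\[
\ell_a=\min\Big\{\ell,\ \max\Big\{\frac\ell2,\ \frac12\log\frac{a}{n^2p^3}\Big\}\Big\},\qquad
\HUB(z)=n\,\ell_a\,h\Big(\frac{2z}{pn^2}\Big).
\]

For $\nu\ge1$ define
\begin{equation}\label{eq:Phi}
\Phi_\nu(a)=\min_{\substack{x,y,z\ge0\\ x+y+z=a}}\Big\{\frac{\POI(x)}{\nu}+\CLQ(y)+\HUB(z)\Big\}.
\end{equation}

\begin{theorem}\label{thm:m}
Suppose that $p=m/N\to0$, that $a\gg\sqrt{\mu+1}$, and that some graph with $n$ vertices and $m$ edges has at least $\mu_m+a$ triangles. Then
\[
-\log\PP\big(X(G_m)\ge\mu_m+a\big)=(1+o(1))\,\Phi_1(a).
\]
\end{theorem}

\begin{remark}
In the interiors of the normal, star, hub and clique regimes of~\cite{AGG}, the rate is asymptotic to
\[
\frac{a^2}{2\mu},\qquad \sqrt{\frac{a}{2p}}\,\log\frac{a}{n^2p^3},\qquad \frac{2a\ell}{pn}\qquad\text{and}\qquad \frac{(6a)^{2/3}\ell}{2}
\]
respectively. The first of these was known for $a\ll p^5n^2$, see~\cite{GGS}. On the boundaries between regimes, the minimum in~\eqref{eq:Phi} may be attained by a genuine mixture of causes.
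\end{remark}

The main theorem of~\cite{AGG} also covers constant densities. There the asymptotic rate is known for $n^{3/2}\ll a\ll n^2$, see~\cite{GGS}. For $a=\Theta(n^3)$ it is governed by a variational problem for graphons~\cite{CV,DL}. Our second theorem fills the gap. For fixed $p\in(0,1)$, let
\[
I(w)=(p+w)\log\frac{p+w}{p}+(q-w)\log\frac{q-w}{q}\quad(-p\le w\le q),\qquad \kappa=\frac{\log(q/p)}{q-p},
\]
with $\kappa=2$ if $p=1/2$. For $0\le\lambda<1/(p^2q)$ let
\[
\psi(\lambda)=\frac{\lambda^2p^3q^3}{12}-\frac{\lambda p^2q+\log(1-\lambda p^2q)}{2},
\]
and let $\psi^*(y)=\sup_\lambda(\lambda y-\psi(\lambda))$, the supremum being over the same range.

\begin{theorem}\label{thm:dense}
Suppose that $m/N\to p\in(0,1)$.
\begin{enumerate}
\item[(i)] If $a/n^2\to\alpha\in(0,\infty)$, then $-\log\PP(X(G_m)\ge\mu_m+a)=(1+o(1))\phi(\alpha)n$, where
\[
\phi(\alpha)=\inf\Big\{\psi^*\Big(\alpha-\frac p2\sum_iw_i^2\Big)+\sum_iI(w_i)\Big\}
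\]
and the infimum is over finite, possibly empty, sequences $w_i\in[-p,q]$.
\item[(ii)] If $n^2\ll a\ll n^3$, then $-\log\PP(X(G_m)\ge\mu_m+a)=(1+o(1))\dfrac{2\kappa a}{pn}$.
\end{enumerate}
\end{theorem}

The constant in (ii) is the one suggested by the optimal graphons of Kenyon, Radin, Ren and Sadun~\cite{KRRS}, in which a few vertices have degree about $qn$.

\subsection{Results in $G(n,p)$}\label{sec:introp}

Most earlier work concerns $a=\delta\mu$ with $\delta$ fixed. The order of the rate was found by Chatterjee~\cite{Cha} and by DeMarco and Kahn~\cite{DK}. The constant was found, for decreasing densities, in a line of work which includes~\cite{CD,LZ,CoD,Aug}. This culminated in the results of Harel, Mousset and Samotij~\cite{HMS}, which cover $np\gg\log n$ and $1\ll np\ll\log n$. Ganguly, Hiesmayr and Nam~\cite{GHN} treated constant average degree.

For moderate deviations, the normal rate was obtained by D\"oring and Eichelsbacher~\cite{DE}. It was extended in~\cite{AGG} to the whole normal regime, for $p\gg n^{-1/2}(\log n)^{1/2}$. In the localised regimes,~\cite{AGG} gives the order of magnitude.

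\begin{theorem}\label{thm:p}
Let $n^{-2}\le p\ll1$, let $G_p\sim G(n,p)$ and put $\nu=1+3np^2$. If $a\gg\sqrt{\nu\mu+1}$ and $\mu+a\le\binom n3$, then
\[
-\log\PP\big(X(G_p)\ge\mu+a\big)=(1+o(1))\,\Phi_\nu(a).
\]
\end{theorem}

This includes, for instance, large deviations in the window $np=\Theta(\log n)$ left between the two ranges of~\cite{HMS}. The closest result for another problem is that of Harel, Mousset and Samotij~\cite{HMS2} on arithmetic progressions, which covers all deviations except those on the boundaries between regimes. A mixture of Poisson and localised costs appears for star counts in work of Akhmejanova and \v Sileikis~\cite{AS}.

\subsection{An informal account of the method}

We use the orthogonal decomposition of $X$, as in Janson~\cite{Jan}. Its quadratic part depends only on degrees. Its cubic part is a martingale whose coefficients are centred codegrees, similar to the synergies of~\cite{ADG}. As in~\cite{AGG,HMS2}, we truncate this martingale.

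Two observations make the truncation sharp. First, the quadratic variation is a difference of fourth powers of two norms, so Talagrand's inequality controls it directly. (Schatten norms were applied to cycle counts in~\cite{Aug,CoD}.) Second, a degeneracy ordering shows that the large increments are accounted for by the triangles inside one small vertex set. The edges in that set and the edges at vertices of large degree form a \emph{witness}. Like the cores of~\cite{HMS}, witnesses are few enough for a union bound. The truncated martingale is still a martingale after we condition on a witness, and so the three costs add.

\subsection{Layout of the article}

Section~\ref{sec:aux} collects tools and reduces the sparse case to two propositions. Degrees and codegrees are studied in Sections~\ref{sec:deg} and~\ref{sec:codeg}, and the propositions are proved in Sections~\ref{sec:UB} and~\ref{sec:LB}. We deduce Theorems~\ref{thm:m} and~\ref{thm:p} in Section~\ref{sec:transfer}, and prove Theorem~\ref{thm:dense} in Section~\ref{sec:dense}.

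\section{Auxiliary results and inequalities}\label{sec:aux}

Unless we say otherwise, $G\sim G(n,p)$ has vertex set $[n]$. We write $Y_e$ for the indicator that the pair $e$ is an edge, and $\xi_e=Y_e-p$. The letters $c,C$ denote positive constants, and all $o(\cdot)$ terms are deterministic. It is enough to prove each theorem along some subsequence of any given subsequence, so we pass to subsequences freely.

\subsection{Inequalities}

We use the Chernoff, Azuma--Hoeffding and Harris inequalities (see~\cite{JLR}), and the following four results.
\begin{itemize}
\item (Freedman~\cite{Fre}) A martingale with increments bounded by $R$, whose conditional variances sum to at most $\sigma^2$, deviates by $x$ with probability at most $2\exp(-x^2/(2\sigma^2+2Rx))$.
\item (Talagrand~\cite{Tal}) If $f$ is a convex $1$-Lipschitz function of $(\xi_e)$, then $\PP(|f-\mathrm{med}f|\ge\sqrt t)\le4e^{-t/4}$.
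\item (Finner~\cite{Fin}) If $f_v\ge0$ depends only on the pairs containing $v$, then $\EE\prod_vf_v\le\prod_v(\EE f_v^2)^{1/2}$.
\item (Kruskal--Katona) Every graph $F$ has $X(F)\le(2e(F))^{3/2}/6$. That is, $\CLQ(X(F))\le\ell\,e(F)$.
\end{itemize}

Let $\chi(\theta)=\log\EE e^{\theta\xi_e}$.

\begin{lem}\label{lem:mart}
Reveal some of the pairs in a fixed order, and let $c_e$ be determined by the pairs before $e$. Let $x,\lambda\ge0$ and $0\le\eta\le1$. If $\lambda c_e\le\eta$ always, then
\begin{equation}\label{eq:F}
\PP\Big(\sum c_e\xi_e\ge x,\ p\sum c_e^2\le\sigma^2\Big)\le\exp\big(-\lambda x+(1+\eta)\lambda^2\sigma^2/2\big).
\end{equation}
With no assumption on the size of the $c_e$,
\begin{equation}\label{eq:H}
\PP\Big(\Big|\sum c_e\xi_e\Big|\ge x,\ \sum c_e^2\le\sigma^2\Big)\le2\exp(-2x^2/\sigma^2).
\end{equation}
\end{lem}

\begin{proof}
The variable $\exp\sum(\lambda c_e\xi_e-\chi(\lambda c_e))$ has mean $1$. Apply Markov's inequality. For~\eqref{eq:F} use $\chi(\theta)\le p(e^\theta-1-\theta)\le(1+\eta)p\theta^2/2$, valid for all $\theta\le\eta$. For~\eqref{eq:H} use $\chi(\theta)\le\theta^2/8$ and optimise over $\lambda$.
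\end{proof}

Note that~\eqref{eq:F} needs no lower bound on $c_e$.

\subsection{A martingale representation}

Let $Z=\sum_e\xi_e$, let $d_v$ be the degree of $v$, and let $D$ be the vector with entries $D_v=d_v-(n-1)p$. Expanding each product $Y_eY_fY_g$ gives
\[
X-\mu=(n-2)p^2Z+pW+T,
\]
where $W=\sum\xi_e\xi_f$ is a sum over the paths of length two in $K_n$, and $T=\sum\xi_e\xi_f\xi_g$ is a sum over the triangles of $K_n$. Since $\xi_e^2=pq+(1-2p)\xi_e$,
\begin{equation}\label{eq:W}
W=\tfrac12\big(\|D\|^2-\EE\|D\|^2\big)-(1-2p)Z.
\end{equation}
Let $M$ be the $n\times n$ matrix with $M_{ji}=\xi_{ji}$ for $j<i$, and zeros elsewhere. Then
\[
T=\sum_eL_e\xi_e,\qquad\text{where }L_{ik}=(M^\top M)_{ik}=\sum_{j<\min\{i,k\}}\xi_{ji}\xi_{jk}.
\]
We order pairs lexicographically, so that $M$ is revealed row by row. Each $L_e$ is determined by the rows before the row of $e$.

To treat both models together, let $(\gamma,\nu)$ be either $(0,1)$ or $((n-2)p^2,\,1+3np^2)$, and set
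\[
\Delta_\gamma=\gamma Z+pW+T.
\]
For the second choice $\Delta_\gamma=X-\mu$. The first choice will be used for $G(n,m)$.

\subsection{The rate, and the two main propositions}

From here to the end of Section~\ref{sec:transfer} we assume that $n^{-2}\le p\ll1$ and $a\gg\sqrt{\nu\mu+1}$. We write
\[
b=\Phi_\nu(a),\qquad\rho=a/b,
\]
and call the expression minimised in~\eqref{eq:Phi} the \emph{cost} of $(x,y,z)$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $e^{-\omega(b)}$.

\begin{prop}\label{prop:UB}
$\PP(\Delta_\gamma\ge a)\le e^{-(1-o(1))b}$.
\end{prop}

\begin{prop}\label{prop:LB}
If $a=O(n^3p^2)$ and $\eps>0$ is fixed, then $\PP(\Delta_\gamma\ge(1-\eps)a)\ge e^{-(1+o(1))b}$.
\end{prop}

We shall use that $\frac s2\log(1+s)\le\varphi(s)\le s^2/2$ and that $\varphi(s)/s^2$ is decreasing. By convexity,
\begin{equation}\label{eq:h}
h(\theta)=\min\Big\{\sum w_i:\ w_i\in[0,1],\ \sum w_i^2\ge\theta\Big\}.
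\end{equation}
In particular $h$ is subadditive. Also $\max\{\theta,\sqrt\theta\}\le h(\theta)\le\theta+\sqrt\theta$.

\begin{lem}\label{lem:rate}
The following hold for large $n$.
\begin{enumerate}
\item[(i)] $b\to\infty$, $\nu\mu\le b\rho^2/2$ and $b\le2a^{2/3}\ell$. Hence $b\le8\ell^3\rho^2$.
\item[(ii)] $\rho\ge cnp^{4/3}/\ell$ and $\rho\ge cnp^2e^{\ell_a}/\ell$. Hence $np^2\ell^k=o(\rho)$ for each fixed $k$.
\item[(iii)] If $x+y+z\ge(1-\eps)a$, then $(x,y,z)$ has cost at least $(1-O(\sqrt\eps))b$. Multiplying $a$ or $p$ by $1+O(\eps)$ multiplies $b$ by $1+O(\sqrt\eps)$.
\item[(iv)] If $a\gg n^3p^2$, then $b=(1+o(1))\CLQ(a)\gg\log n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\POI(a/3)\ge c\min\{a^2/\mu,a\}$ and $a\gg\nu$. So each of the three terms in~\eqref{eq:Phi} tends to infinity at $a/3$. The inequalities follow by taking $x=a$ or $y=a$.

(ii) Taking $z=a$ gives $\rho\ge c\ell^{-1}\min\{np,\sqrt{ap}\}$. This proves the first bound if $a\ge n^2p^{5/3}$. Otherwise use $\rho\ge2\mu/a$. The second bound follows, because $np^2e^{\ell_a}=\max\{np^{3/2},\min\{np,\sqrt{ap}\}\}$.

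(iii) We have $\varphi((1+\eps)s)\le(1+\eps)^2\varphi(s)$ and $h((1+\eps)\theta)\le h(\theta)+h(\eps\theta)\le(1+2\sqrt\eps)h(\theta)$. The quantities $\ell$ and $\ell_a$ change by $O(\eps)$.

(iv) For fixed $\eps$ we have $\POI(\eps a)\ge\eps a\ell/2$ and $\HUB(\eps a)\ge\eps a\ell/(np)$, while $\nu+np=o(a^{1/3})$. So $y=(1-o(1))a$ at the minimum. Finally, either $\ell\ge\log n$ or $a\ge n$.
\end{proof}

We distinguish the \emph{polynomial case} $a\ge n^{\Omega(1)}$ from the \emph{subpolynomial case} $a=n^{o(1)}$. In the polynomial case (i) gives $\rho\ge n^{\Omega(1)}$, so $\rho$ exceeds every power of $\log n$. In both cases Chernoff's inequality shows that w.o.p.
\begin{equation}\label{eq:Z}
|Z|\le C\big(\sqrt{n^2pb\ell}+b\ell\big).
\end{equation}

\section{Degrees}\label{sec:deg}

In this section we are in the polynomial case. Put $\tau=\rho/(p\ell^2)$ and $B=\{v:d_v>\tau\}$. By Lemma~\ref{lem:rate}(ii),
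\begin{equation}\label{eq:tau}
\tau\ge n^{\Omega(1)}\qquad\text{and}\qquad\log(\tau/np)\ge(1-o(1))\ell_a.
\end{equation}

\begin{lem}\label{lem:deg}
W.o.p.\ $-o(a)\le pW\le\frac p2\sum_{v\in B}d_v^2+o(a)$.
\end{lem}

\begin{proof}
Let $g_v=D_v^21_{\{d_v\le\tau\}}\in[0,\tau^2]$. Chernoff's inequality gives $\PP(g_v\ge s)\le2e^{-s/2\tau}$, so $\EE e^{g_v/4\tau}\le3$. Also $\EE g_v^4\le\EE D_v^8\le C(np+1)^4$. By $e^x\le1+x+x^2e^{|x|}$ and Cauchy--Schwarz,
\[
\log\EE\exp\big(\pm(g_v-\EE g_v)/8\tau\big)\le C(np+1)^2/\tau^2.
\]
Finner's inequality now gives $\log\EE\exp\big(\pm\sum_v(g_v-\EE g_v)/16\tau\big)\le Cn(np+1)^2/\tau^2$. Hence, w.o.p.,
\[
p\Big|\sum_v(g_v-\EE g_v)\Big|\le16p\tau b\ell+\frac{Cpn(np+1)^2}{\tau}\le\frac{16a}{\ell}+\frac{C\ell^2(p\mu+np^2)}{\rho}=o(a),
\]
by Lemma~\ref{lem:rate}. Moreover $0\le\EE D_v^2-\EE g_v\le n^2e^{-\tau}$, and $pZ=o(a)$ w.o.p.\ by~\eqref{eq:Z}. The lemma follows from~\eqref{eq:W}, since $0\le D_v\le d_v$ for $v\in B$.
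\end{proof}

\section{Codegrees}\label{sec:codeg}

\subsection{The quadratic variation}

The next lemma holds for every $p\in(0,1)$.

\begin{lem}\label{lem:var}
Let $t\ge1$, $0<\eps\le1$ and $A=n^3p^2+n^2p$. With probability at least $1-16e^{-t/4}$,
\[
\Big|\sum_eL_e^2-\binom n3p^2q^2\Big|\le\eps A+\frac{Ct^2}{\eps^3},\qquad
\|M\|_\op^4\le C(A+t^2),\qquad
\Big|\sum_eL_e\Big|\le C(n^2p+nt).
\]
\end{lem}

\begin{proof}
Let $f_1$ be the Schatten $4$-norm of $M$, so that $f_1^4=\|M^\top M\|_\HS^2$. Let $f_2=(\sum_i\|M_{\cdot i}\|^4)^{1/4}$, where $M_{\cdot i}$ is the $i$th column. Both are norms bounded by the Hilbert--Schmidt norm, so both are convex and $1$-Lipschitz. We have
\[
2\sum_eL_e^2=f_1^4-f_2^4,\qquad\EE\sum_eL_e^2=\binom n3p^2q^2,\qquad\EE f_2^4\le A,\qquad\EE f_1^4\le2A.
\]
By Talagrand's inequality, the median of $f_i$ is within $C$ of $(\EE f_i^4)^{1/4}$. So, with probability at least $1-4e^{-t/4}$, we have $|f_i-(\EE f_i^4)^{1/4}|\le C\sqrt t$. This implies $|f_i^4-\EE f_i^4|\le\eps A+C\eps^{-3}t^2$. The first bound follows, and so does the second, as $\|M\|_\op\le f_1$.

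For the third, note that $2\sum_eL_e=\|M\one\|^2-\|M\|_\HS^2$. Both terms have mean at most $n^2p$. Apply Talagrand's inequality to $\|M\one\|/\sqrt n$ and to $\|M\|_\HS$.
\end{proof}

For the rest of this section we are in the polynomial case.

\begin{cor}\label{cor:var}
W.o.p.\ $p\sum_e(L_e+\gamma)^2=\nu\mu+o(b\rho^2)$, $\ p\sum_eL_e^2\le b\rho^2$ and $p\|M\|_\op^4\le Cb\rho^2$.
\end{cor}

\begin{proof}
Take $t=b\ell$ and $\eps=1/\ell$ in Lemma~\ref{lem:var}. By Lemma~\ref{lem:rate}, $pA=O(\mu+1)=O(b\rho^2)$ and $p\ell^3t^2\le8p\ell^8b\rho^2=o(b\rho^2)$. Next, $p\gamma|\sum L_e|=O(p\mu+n^2p^3b\ell)=o(b\rho^2)$, since $n^2p^3\le Cp^{1/3}\ell^2\rho^2$. Finally $pN\gamma^2=(\nu-1)\mu+o(\mu)$.
\end{proof}

\subsection{Localisation of large codegrees}

Put
\[
r=b\ell^3,\qquad\Lambda=\max\{\ell,\log(n^2/b)\},\qquad d_*=\frac{\rho}{\Lambda\ell^4},\qquad u=\lfloor2r/d_*\rfloor.
\]
There are at most $e^{r\Lambda}$ graphs on $[n]$ with at most $r$ edges. Also $d_*\ge n^{\Omega(1)}$. We claim that
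\begin{equation}\label{eq:Lambda}
b\Lambda^2\le C\ell^5\rho^2.
\end{equation}
If $b\ge n^2p^4$, then $\Lambda\le4\ell$ and we use Lemma~\ref{lem:rate}(i). Otherwise $b\Lambda^2\le16n^2p^4\ell^2$ and we use Lemma~\ref{lem:rate}(ii). It follows that
\begin{equation}\label{eq:u}
u\le C\ell^{16}d_*,\qquad u^2\le C\ell^{19}b,\qquad u\log n=o(b).
\end{equation}

\begin{lem}\label{lem:loc}
W.o.p., for every $H\subseteq G$ with at most $r$ edges, there is a set $U$ of at most $2u$ vertices such that
\[
\sum_{e\in H}L_e\le X(G[U])+o(a).
\]
\end{lem}

\begin{proof}
Fix a graph $H$ on $[n]$ with at most $r$ edges. Repeatedly delete a vertex whose current degree is at most $d_*$, and let $U_1$ be the set which remains. Then $|U_1|\le u$. Let $\prec$ be an order which lists $U_1$ first, and then the deleted vertices in reverse order of deletion. Let $N^-(k)$ be the set of $H$-neighbours of $k$ which precede it. Then $|N^-(k)|\le d_*$ for $k\notin U_1$, and $N^-(k)\subseteq U_1$ for $k\in U_1$. We have
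\begin{equation}\label{eq:g}
\sum_{e\in H}L_e=\sum_{j<k}g_{jk}\xi_{jk},\qquad\text{where }g_{jk}=\sum_{i\in N^-(k)}M_{ji}.
\end{equation}

\textbf{Terms with $g_{jk}\le d_*$.} Reveal the \emph{columns} of $M$ in the order $\prec$. Then $g_{jk}$ is known before $\xi_{jk}$. On the event of Corollary~\ref{cor:var},
\[
p\sum g_{jk}^2\le p\|M\|_\op^2\sum_k|N^-(k)|\le C\sqrt{pb}\,\rho\,r=:\sigma^2.
\]
Apply~\eqref{eq:F} with $\lambda=1/d_*$ and $\eta=1$. The probability that this event holds and that these terms sum to more than $2r\Lambda d_*+\sigma^2/d_*$ is at most $e^{-2r\Lambda}$. By~\eqref{eq:Lambda},
\[
2r\Lambda d_*+\sigma^2/d_*\le2a/\ell+C\sqrt p\,\ell^{10}a=o(a).
\]
By a union bound, w.o.p.\ these terms contribute at most $o(a)$ for every $H$.

\textbf{Terms with $g_{jk}>d_*$.} Suppose now that $H\subseteq G$. Let $U$ consist of $U_1$ and all vertices with more than $d_*$ neighbours in $U_1$ in the graph $G$. The number $g_{jk}$ is at most the number of $G$-neighbours $i>j$ of $j$ in $N^-(k)$. So $g_{jk}>d_*$ forces $k\in U_1$, $N^-(k)\subseteq U_1$ and $j\in U$. Thus $g_{jk}\xi_{jk}$ is at most the number of triangles $jik$ of $G[U]$ with least vertex $j$ and with $i\prec k$. No triangle is counted twice, so these terms sum to at most $X(G[U])$.

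\textbf{The size of $U$.} If $u=0$ then $U$ is empty. Otherwise $ud_*\ge r$. The probability that some set of at most $u$ vertices has $u$ outside vertices, each with more than $d_*$ neighbours in it, is at most
\[
n^{3u}(eup/d_*)^{ud_*}\le\exp(3u\log n-ud_*\ell/2)\le e^{-r},
\]
by~\eqref{eq:u}. So w.o.p.\ $|U|\le2u$ for every $H$.
\end{proof}

\section{Triangle counts -- upper bounds}\label{sec:UB}

We now prove Proposition~\ref{prop:UB}. Fix a small $\eps>0$. It suffices to obtain the bound $\exp(-(1-O(\sqrt\eps))b)$.

\subsection{The polynomial case}

\textbf{Step 1: truncation.} Put $K=\rho/\ell$, and call a pair $e$ \emph{heavy} if $L_e>K$. Let $c_e=0$ if $e$ is heavy, and $c_e=L_e+\gamma$ otherwise. Then $c_e\le2K$.

By Corollary~\ref{cor:var}, w.o.p.\ there are at most $b\ell^2/p$ heavy pairs. We know whether $e$ is heavy before we reveal $Y_e$. So the number of edges among the first $\lfloor b\ell^2/p\rfloor$ heavy pairs is dominated by a binomial variable with mean at most $b\ell^2$. Hence, w.o.p., the graph $H$ of heavy edges of $G$ has at most $r$ edges.

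For heavy $e$ we have $(L_e+\gamma)\xi_e\le(L_e+\gamma)Y_e$, and $\gamma r=o(a)$. By Lemmas~\ref{lem:deg} and~\ref{lem:loc}, w.o.p.\ there is a set $U$ with $|U|\le2u$ such that
\begin{equation}\label{eq:split}
\Delta_\gamma\le\sum_ec_e\xi_e+y+z+o(a),\qquad\text{where }y=X(G[U]),\quad z=\frac p2\sum_{v\in B}d_v^2.
\end{equation}

\textbf{Step 2: witnesses.} A \emph{witness of type $(k_1,k_2)$} is an edge-disjoint union $F=F_1\cup F_2$ of graphs on $[n]$, where
\begin{itemize}
\item $F_1$ has $k_1$ edges, all inside a set of at most $2u$ vertices, and
\item $F_2$ has $k_2$ edges, all meeting a set of at most $2k_2/\tau$ vertices.
\end{itemize}
By~\eqref{eq:u}, the number of choices of $F_1$ is at most
\[
(n+1)^{2u}\frac{(2u^2)^{k_1}}{k_1!}\le(n+1)^{2u}\,\ell^{20k_1}\exp(2u^2/\ell^{20})=\ell^{20k_1}e^{o(b)}.
\]
The number of choices of $F_2$ is at most $(n+1)^{2k_2/\tau}(2en/\tau)^{k_2}$. By~\eqref{eq:tau}, therefore,
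\begin{equation}\label{eq:wit}
\sum_{F\text{ of type }(k_1,k_2)}\PP(F\subseteq G)\le\exp\big(-(1-o(1))(k_1\ell+k_2\ell_a)+o(b)\big).
\end{equation}
In particular, w.o.p.\ every witness in $G$ has at most $b$ edges.

Let $F_1=G[U\setminus B]$, and let $F_2$ consist of the edges of $G$ which meet $B$. This is a witness, as $k_2\ge|B|\tau/2$. Hence $|B|\le2b/\tau\le Cp\ell^{7/2}\sqrt b$. By~\eqref{eq:u} we get $|B|(|B|+|U|)\le Cp\ell^{13}b=o(b/\ell)$. Now $e(G[U])\le k_1+|B||U|$ and $\sum_{v\in B}d_v\le k_2+|B|^2$. So the Kruskal--Katona bound and~\eqref{eq:h} give
\begin{equation}\label{eq:yz}
\CLQ(y)\le k_1\ell+o(b),\qquad\HUB(z)\le k_2\ell_a+o(b).
\end{equation}
Also $\sum_{e\in F}c_e\xi_e\le2Kb=o(a)$.

\textbf{Step 3: conditioning.} For each type with $k_1+k_2\le b$, let $y^*$ and $z^*$ be the largest values allowed by~\eqref{eq:yz}, and put $x=(1-\eps)a-y^*-z^*$. We have shown that, outside an event of probability $e^{-\omega(b)}$, if $\Delta_\gamma\ge a$ then $G$ contains a witness $F$ of such a type with
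\begin{equation}\label{eq:rest}
\sum_{e\notin F}c_e\xi_e\ge x\qquad\text{and}\qquad p\sum_{e\notin F}c_e^2\le\nu\mu+o(b\rho^2).
\end{equation}
There are $e^{o(b)}$ types, so we may fix one. If $x<\eps a$, then~\eqref{eq:wit} and Lemma~\ref{lem:rate}(iii) already give the required bound.

Suppose that $x\ge\eps a$. Fix $F$ and condition on $F\subseteq G$. The other pairs keep their distribution. So~\eqref{eq:F} applies with $\lambda=\min\{x/\nu\mu,\,2/\eps\rho\}$ and $\eta=4/\eps\ell=o(1)$. It shows that~\eqref{eq:rest} has conditional probability at most
\[
\exp(-\lambda x/2+o(b))\le\exp\big(-\min\{\POI(x)/\nu,\,b\}+o(b)\big).
\]
Multiply this by~\eqref{eq:wit}. Since $x+y^*+z^*=(1-\eps)a$, Lemma~\ref{lem:rate}(iii) completes the proof.\qed

\subsection{The subpolynomial case}

Here $\mu\le a^2$. Hence $np\le n^{o(1)}$, $b=n^{o(1)}$, $\ell\ge(1-o(1))\log n$ and $\nu=1+o(1)$. By~\eqref{eq:Z}, w.o.p.
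\begin{equation}\label{eq:same}
\Delta_\gamma=X-\mu+o(1).
\end{equation}
We separate disjoint triangles from clusters, in the spirit of~\cite{HMS,GHN}. A \emph{diamond} is a pair of triangles sharing an edge. Let $H(G)$ be the union of the diamonds in $G$, and let $X_0$ count the triangles lying in no diamond. These triangles are edge-disjoint from each other and from $H(G)$, and $X=X_0+X(H(G))$.

Let $H$ be a union of diamonds with $v$ vertices and $k$ edges. Every degree is at least $2$, and every edge has an end of degree at least $3$. Summing reciprocal degrees over edges gives $v\le5k/6$. So, uniformly for $k\le n^{o(1)}$, the sum over all such $H$ with given $v$ and $k$ satisfies
\begin{equation}\label{eq:diam}
\sum_Hp^k\le n^vv^{2k}p^k\le p^{k-v}n^{o(k)}=\exp\big(-(1-o(1))(k-v)\ell\big).
\end{equation}
Put $k_0=\lceil15b/\ell\rceil=O(a^{2/3})$. If $e(H(G))>k_0$, then $G$ contains a union of diamonds with between $k_0$ and $k_0+5$ edges. By~\eqref{eq:diam}, this has probability at most $e^{-b}$.

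Now let $k\le k_0$. Repeatedly delete from $H$ a vertex of degree at most $a^{1/6}$, and call the remaining graph $H'$. We lose at most $a^{1/6}k_0=o(a)$ triangles. Each deleted vertex had degree at least $2$ in $H$, so
\[
k-v\ge e(H')-v(H')\ge(1-2a^{-1/6})e(H').
\]
Thus $X(H)\le y+o(a)$, where $y$ is defined by $\CLQ(y)=(k-v)\ell/(1-2a^{-1/6})$.

For $X_0$ we use the factorial moment bound for disjoint copies (see~\cite[Section~2.3]{JLR}). For $t\ge0$, expand $(1+t)^{X_0}$ as a sum over families of triangles which are edge-disjoint from each other and from $H$. This gives
\[
\EE\big[(1+t)^{X_0};\,H(G)=H\big]\le p^k\sum_j\frac{(t\mu)^j}{j!}=p^ke^{t\mu}.
\]
Taking $t=x/\mu$, we obtain $\PP(X_0\ge\mu+x,\ H(G)=H)\le p^ke^{-\POI(x)}$ for $x>0$. Apply this with $x=(1-\eps)a-y$, or use the bound $p^k$ if this $x$ is not positive. Sum over $H$ using~\eqref{eq:diam}, and then over the $e^{o(b)}$ pairs $(v,k)$. Lemma~\ref{lem:rate}(iii) completes the proof of Proposition~\ref{prop:UB}.\qed

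\section{Triangle counts -- lower bounds}\label{sec:LB}

We now prove Proposition~\ref{prop:LB}. Take a minimiser $(x,y,z)$ in~\eqref{eq:Phi}. In the subpolynomial case we may take $z=0$, because $\HUB(z)\ge\frac\ell2\sqrt{2z/p}\ge\CLQ(z)$ and $\CLQ$ is subadditive. Replace by $0$ any coordinate which is $o(a)$. Along a subsequence, each of $x,y,z$ is then $0$ or $\Theta(a)$, their sum is $(1-o(1))a$, and their cost is at most $b$.

Fix a set $S$ of $s=\lceil(6y)^{1/3}\rceil$ vertices. Since $a=O(n^3p^2)$, we have $s=o(n)$.

\subsection{The polynomial case}

\textbf{Tilting.} Put $\lambda=x/\nu\mu$. If $x\ne0$, then $\POI(x)/x=O(\nu/\rho)=o(1)$, and so $x=o(\mu)$. Therefore $x^2/2\nu\mu=(1+o(1))\POI(x)/\nu$ and $\lambda=O(1/\rho)$.

Let $K=\rho/\ell$. Set $c_e=L_e+\gamma$ up to the first pair $e$ for which $|L_e|>K$ or $p\sum_{f\le e}(L_f+\gamma)^2>b\rho^2$. From that pair onwards, set $c_e=0$. The values $c_e$ in a row are determined by the earlier rows. Let $\QQ$ be the law under which, given the earlier rows, the pairs in a row are edges independently with probabilities $p(1+\lambda c_e)=(1+o(1))p$. Its density with respect to $\PP$ is $R=\prod_e(1+\lambda c_e\xi_e/q)$, and
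\[
\EE R^2\le\exp(\lambda^2b\rho^2/q)=e^{O(b)}.
\]
By Cauchy--Schwarz, every event which holds w.o.p.\ has $\QQ$-probability $1-o(1)$.

Under $\QQ$, each term $\xi_{ji}\xi_{jk}$ of $L_{ik}$ has conditional mean at most $p^2$ in absolute value, and conditional second moment at most $4p^2$. As $np^2=o(K)$, Freedman's inequality gives $\QQ(|L_e|>K)\le2e^{-cK}=o(n^{-2})$. By this and Corollary~\ref{cor:var}, with $\QQ$-probability $1-o(1)$ we have $c_e=L_e+\gamma$ for all $e$, and $p\sum c_e^2=\nu\mu+o(b\rho^2)$.

Under $\QQ$, the increment $c_e\xi_e$ has conditional mean $\lambda pc_e^2$ and variance $O(pc_e^2)$. The corresponding increment of $\log R$ has conditional mean $(1+o(1))\lambda^2pc_e^2/2$ and variance $O(\lambda^2pc_e^2)$. The total variances are $O(b\rho^2)=o(a^2)$ and $O(b)$. By Chebyshev's inequality and Lemma~\ref{lem:deg}, with $\QQ$-probability $1-o(1)$,
\begin{equation}\label{eq:tilt}
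\Delta_\gamma\ge x-o(a)\qquad\text{and}\qquad\log R\le\POI(x)/\nu+o(b).
\end{equation}

\textbf{Planting.} Let $\theta=2z/pn^2=O(np)$ and $k=\lfloor\theta\rfloor$. Outside $S$, fix $k$ hub vertices and one further vertex $v_0$. Let $V'$ be the set of the remaining $n'=(1-o(1))n$ vertices, and put $d=\lfloor n'\sqrt{\theta-k}\rfloor$. If $pd^2=o(a)$, replace $d$ by $0$. Otherwise we may assume that $pd^2=\Theta(a)$. Then $d\le2b/\ell$ gives $d=\Omega(\rho\ell/p)\gg np$.

Let $A$ be a uniformly random $d$-subset of $V'$, independent of $G$. Let $F$ consist of the clique on $S$, all pairs between the hub vertices and $V'$, and all pairs between $v_0$ and $A$. Note that $e(F)=O(b)$.

Let $G\sim\QQ$. The graph $G\cup F$ contains $\binom s3+k\,e(G[V'])+e(G[A])$ triangles which have two or three edges in $F$. By comparison with binomial variables, this number is at least $y+z-o(a)$ with probability $1-o(1)$. The expected number of these triangles which lie in $G$ is $O(p^3(s^3+kn^2+d^2))=o(a)$. As $np^2e(F)=o(a)$, it follows that with probability $1-o(1)$ we have~\eqref{eq:tilt} and
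\[
\Delta_\gamma(G\cup F)\ge(1-\eps)a.
\]
If $d\ne0$, we may also require that $v_0$ has degree at most $2d$ in $G\cup F$. By the bound on $R$, when $G\sim\PP$ all this happens with probability at least $\exp(-\POI(x)/\nu-o(b))$.

Finally, let $G'$ be a graph in which $v_0$ has degree at most $2d$, or any graph if $d=0$. For $G\sim\PP$,
\[
\frac{\PP(G\cup F=G')}{\PP(G=G')}\le\binom{2d}{d}\binom{n'}{d}^{-1}p^{-e(F)}\le p^{-\binom s2-kn}\Big(\frac{4d}{n'p}\Big)^d.
\]
We have $d\le\min\{n,\sqrt{2a/p}\}$, so $\log(4d/n'p)\le\ell_a+O(1)$. If $k\ge1$, then $\ell_a\ge\ell-1$. So the ratio is at most $\exp(\CLQ(y)+\HUB(z)+o(b))$. Summing over $G'$ gives $\PP(\Delta_\gamma\ge(1-\eps)a)\ge e^{-b-o(b)}$.\qed

\subsection{The subpolynomial case}

The set $S$ spans a clique with probability $\exp(-\CLQ(y)-o(b))$, independently of $G-S$. By~\eqref{eq:same}, it suffices to show that $X(G-S)\ge\mu+x-\eps a/2$ with probability at least $\exp(-\POI(x)-o(b))$. If $x=0$, this follows from Chebyshev's inequality.

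Otherwise, let $j=n^{o(1)}$. There are $(1-o(1))\binom n3^j/j!$ families of $j$ vertex-disjoint triangles outside $S$. Given that one such family is present, Harris's inequality shows that $G-S$ has no other triangle with probability at least
\[
(1-p^3)^{\binom n3}(1-p^2)^{3jn}=(1-o(1))e^{-\mu}.
\]
By Stirling's formula, for $j\ge\mu$,
\[
\PP(X(G-S)=j)\ge(1-o(1))e^{-\mu}\mu^j/j!\ge cj^{-1/2}e^{-\POI(j-\mu)}.
\]
Sum this over $\mu+x\le j\le\mu+x+\sqrt\mu+1$. As $\sqrt\mu+1=o(x)$, the sum is at least $c(1+x/\mu)^{-1/2}e^{-(1+o(1))\POI(x)}$. Since $\frac12\log(1+x/\mu)\le\POI(x)/x=o(b)$, this proves Proposition~\ref{prop:LB}.\qed

\section{Triangles in $G(n,p)$ and in sparse $G(n,m)$}\label{sec:transfer}

We first deal with the lower bound when $a\gg n^3p^2$, in both models. Let $F$ be a graph on $[n]$ with at least $\EE X+a$ triangles and with the least possible number $k$ of edges. It exists by hypothesis, and in $G(n,m)$ we have $k\le m$. Comparison with a clique gives $k\ell\le(1+o(1))\CLQ(a)$. The graph $F$ is present with probability $p^k$ in $G(n,p)$, and with probability at least $(p/e)^k$ in $G(n,m)$. By Lemma~\ref{lem:rate}(iv), this is the required bound.

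\begin{proof}[Proof of Theorem~\ref{thm:p}]
Take $\gamma=(n-2)p^2$. The upper bound is Proposition~\ref{prop:UB}. For the lower bound when $a=O(n^3p^2)$, apply Proposition~\ref{prop:LB} to $a/(1-\eps)$, and use Lemma~\ref{lem:rate}(iii).
\end{proof}

Now take $(\gamma,\nu)=(0,1)$. Write $\pi_j(t)=\PP(X(G_j)\ge\mu_j+t)$. For $j=\Theta(pN)$ we have $\mu_j=\mu(j/pN)^3+O(np^2)$. So, on the event $e(G)=j$,
\begin{equation}\label{eq:muj}
\Delta_0=X-\mu_j+O\big(np^2(1+Z^2/pN)\big).
\end{equation}
The error is $o(a)$ when $Z=O(\sqrt{bpN})$, by Lemma~\ref{lem:rate}(ii).

\begin{lem}\label{lem:down}
Let $3\le j\le i\le N$ and $\zeta=j(j-1)(j-2)/\big(i(i-1)(i-2)\big)$.
\begin{enumerate}
\item[(i)] At any density, $\pi_j(\zeta t-1)\ge n^{-3}\pi_i(t)$.
\item[(ii)] Suppose that $b=O(\log n)$, that $i$ and $j$ are $m+O(\sqrt{bm})$, and that $t=\Theta(a)$. Then $\pi_j((1-\eps)t)\ge\frac12\pi_i(t)-e^{-\omega(b)}$ for each fixed $\eps>0$.
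\end{enumerate}
\end{lem}

\begin{proof}
Obtain $G_j$ from $G_i$ by deleting $i-j$ random edges. Each triangle survives with probability $\zeta$, so
\[
\EE[X(G_j)-\mu_j\mid G_i]=\zeta\,(X(G_i)-\mu_i).
\]
A random variable with values in $[0,n^3]$ is at least its mean minus $1$ with probability at least $n^{-3}$. This proves (i).

In (ii) we have $a=O(n^3p^2)$, by Lemma~\ref{lem:rate}(iv), and so $m\ge\sqrt n$. W.o.p.\ all codegrees in $G_i$ are at most $\Gamma=10np^2+\log^2n$. The survival events of two edge-disjoint triangles are negatively correlated, and any two survival events have covariance at most $1-\zeta=O(\sqrt{b/m})$. Hence $\mathrm{Var}(X(G_j)\mid G_i)\le3(1-\zeta)\Gamma X(G_i)$. Suppose that $X(G_i)\ge\mu_i+t$. By Chebyshev's inequality, the conditional probability that $X(G_j)<\mu_j+(1-\eps)t$ is
\[
O\Big(\Gamma\sqrt{b/m}\,\big(\mu/a^2+1/a\big)\Big).
\]
This is $o(1)$, since $\mu/a^2\le1/b$, $\ \Gamma=o(\sqrt m)$, $\ np^2b=o(a)$ and $b\log^2n=o(\sqrt m)$.
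\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
We begin with the upper bound. If $b\gg\log n$, then $\PP(Z=0)\ge n^{-2}$ and~\eqref{eq:muj} give $\pi_m(a)\le n^2\PP(\Delta_0\ge(1-\eps)a)$. If $b=O(\log n)$, then Lemma~\ref{lem:down}(ii) gives $\pi_m(a)\le2\pi_j((1-\eps)a)+e^{-\omega(b)}$ for all $m-\sqrt m\le j\le m$. The number of edges of $G(n,p)$ lies in this interval with probability bounded away from zero. So, by~\eqref{eq:muj},
\[
\pi_m(a)\le C\,\PP(\Delta_0\ge(1-2\eps)a)+e^{-\omega(b)}.
\]
In both cases Proposition~\ref{prop:UB} and Lemma~\ref{lem:rate}(iii) give the upper bound.

For the lower bound we may assume that $a=O(n^3p^2)$. Then $b=o(m)$, by Lemma~\ref{lem:rate}(i). Put $p'=(m+4\sqrt{bm})/N=(1+o(1))p$. Except with probability $e^{-3b}$, the graph $G(n,p')$ has between $m$ and $m+8\sqrt{bm}$ edges. Apply Proposition~\ref{prop:LB} and~\eqref{eq:muj} at density $p'$. We find $i$ in this interval with $\pi_i((1+\eps)a)\ge\exp(-(1+O(\sqrt\eps))b)$. Now pass from $i$ to $m$, using Lemma~\ref{lem:down}(i) if $b\gg\log n$, and Lemma~\ref{lem:down}(ii) if $b=O(\log n)$.
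\end{proof}

\section{Triangles in dense $G(n,m)$}\label{sec:dense}

We now prove Theorem~\ref{thm:dense}. We write $p$ also for the actual density, since replacing it by its limit changes each exponent by a factor $1+o(1)$. In this section $b=a/n$, and ``w.o.p.'' refers to this value. As $b=\Omega(n)$, conditioning on $Z=0$ costs only a factor $e^{o(b)}$.

\subsection{Deviations $n^2\ll a\ll n^3$}

Apply Lemma~\ref{lem:var} with $t=b^{3/4}n^{1/2}\gg b$. W.o.p.\ $\sum L_e^2\le C(n^3+b^{3/2}n)=o(a^2/b)$. By~\eqref{eq:H}, w.o.p.\ $T=o(a)$. So, by~\eqref{eq:W}, w.o.p.\ in $G(n,m)$,
\[
X-\mu_m=\tfrac p2\|D\|^2+o(a).
\]

In $G(n,m)$ we have $D\perp\one$. For a unit vector $\beta\perp\one$ we have $\beta\cdot D=\sum_{ik}(\beta_i+\beta_k)\xi_{ik}$ and $\sum_{ik}(\beta_i+\beta_k)^2=n-2$. The Kearns--Saul inequality~\cite{KS} states that $\chi(\theta)\le\theta^2/4\kappa$. It gives $\PP(\beta\cdot D\ge x)\le e^{-\kappa x^2/n}$ in $G(n,p)$. A union bound over an $\eps$-net of such vectors, of size $(3/\eps)^n=e^{o(b)}$, proves the upper bound.

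For the lower bound, fix a non-zero $w\in(-p,q)$. Fix a set of $k=\lceil2(1+\eps)a/(pw^2n^2)\rceil$ vertices, so that $1\ll k\ll n$. By Stirling's formula, exactly $\lfloor(p+w)k(n-k)\rfloor$ edges of $G_m$ leave this set with probability $\exp(-(1+o(1))knI(w))$. When this happens, Cauchy--Schwarz gives $\|D\|^2\ge(1-o(1))kw^2n^2$. Finally, $I(w)/w^2\to\kappa$ as $w\to q-p$. This proves (ii).\qed

\subsection{Deviations of order $n^2$}

Call a graph \emph{tame} if $\|M\|_\op\le n^{0.52}$, $\|D\|_\infty\le n^{0.81}$ and $|Z|\le n^{1.45}$. A standard net argument with Hoeffding's inequality shows that w.o.p.\ $\|M\|_\op\le n^{0.51}$. Note that $\|D\|\le2\sqrt n\,\|M\|_\op$.

\begin{lem}\label{lem:tame}
There is a set $\T$ of tame graphs, which contains all tame graphs apart from a set of probability $e^{-\omega(n)}$, such that for each fixed $0<\lambda<1/(p^2q)$,
\[
\EE\big[e^{\lambda\Delta_0/n};\T\big]=\exp(n\psi(\lambda)+o(n)).
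\]
\end{lem}

\begin{proof}
Let $\bar L_e=L_e$ if $|L_e|\le n^{3/4}$ and $\sum_{f\le e}L_f^2\le n^3$, and let $\bar L_e=0$ otherwise. View $L$ and $\bar L$ as symmetric matrices with zero diagonal. W.o.p.\ we have $\|L\|_\op\le\|M\|_\op^2+n\le n^{1.04}$. By Lemma~\ref{lem:var}, w.o.p.\ $\sum L_e^2=(1+o(1))n^3p^2q^2/6$.

The variables $L_e$ along a matching are independent, and $\PP(|L_e|>n^{3/4})\le2e^{-\sqrt n/2}$. So w.o.p.\ the pairs with $|L_e|>n^{3/4}$ contain no matching of size $n^{3/4}$. They are then covered by $2n^{3/4}$ vertices, and so $\|L-\bar L\|_\HS^2\le Cn^{2.83}$. Using~\eqref{eq:H}, we conclude that w.o.p.
\begin{equation}\label{eq:good}
\sum\bar L_e^2=(1+o(1))\frac{n^3p^2q^2}{6},\qquad\|\bar L\|_\op\le n^{1.42},\qquad\Big|T-\sum\bar L_e\xi_e\Big|\le n^{1.95}.
\end{equation}
Let $\T$ be the set of tame graphs which satisfy~\eqref{eq:good}. Put $\eta=\lambda p/n$ and $s=\lambda p^2q<1$. On $\T$,
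\[
\frac{\lambda\Delta_0}{n}=\frac\lambda n\sum\bar L_e\xi_e+\frac\eta2\|D\|^2-\frac{sn}2+o(n).
\]

We linearise by the Hubbard--Stratonovich identity. If $\beta\sim N(0,\eta\,\mathrm{Id})$, then $e^{\eta\|D\|^2/2}=\EE_\beta e^{\beta\cdot D}$. The law of $\beta$ weighted by $e^{\beta\cdot D}$ is $N(\eta D,\eta\,\mathrm{Id})$. So for tame graphs we lose only a factor $1-o(1)$ by restricting $\beta$ to
\[
\mathcal B=\big\{\|\beta\|_\infty\le n^{-0.1},\ \|\beta\|\le n^{0.03},\ |\beta\cdot\one|\le n^{0.46}\big\}.
\]
For $\beta\in\mathcal B$, put $\theta_{ik}=\beta_i+\beta_k+\lambda\bar L_{ik}/n$. Let $\QQ_\beta$ be the probability measure with density $\exp\sum(\theta_e\xi_e-\chi(\theta_e))$. We have $\chi(\theta)=pq\theta^2/2+O(|\theta|^3)$ and
\[
\sum\theta_e^2=(n-2)\|\beta\|^2+(\beta\cdot\one)^2+\frac{\lambda^2}{n^2}\sum\bar L_e^2+\frac{2\lambda}{n}\beta^\top\bar L\one.
\]
On $\T$ the second and fourth terms are $O(n^{0.95})$, and $\sum|\theta_e|^3=O(n^{0.96})$. Hence
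\[
\EE\big[e^{\lambda\Delta_0/n};\T\big]=\exp\Big(\frac{n\lambda^2p^3q^3}{12}-\frac{sn}2+o(n)\Big)\,\EE_\beta\big[e^{pqn\|\beta\|^2/2}\,\QQ_\beta(\T);\mathcal B\big].
\]
As $\EE_\beta e^{pqn\|\beta\|^2/2}=(1-s)^{-n/2}$, this proves the upper bound.

The law of $\beta$ weighted by $e^{pqn\|\beta\|^2/2}$ is $N(0,\frac\eta{1-s}\mathrm{Id})$. Under it, with probability $1-o(1)$, we have $\|\beta\|_\infty\le n^{-1/4}$, $\|\beta\|=O(1)$ and $|\beta\cdot\one|\le\log n$. It remains to show that $\QQ_\beta(\T)\to1$ for such $\beta$.

For such $\beta$ we always have $\sum\theta_e^2=O(n)$. So the density of $\QQ_\beta$ has second moment $e^{O(n)}$, and events which hold w.o.p.\ have $\QQ_\beta$-probability $1-o(1)$. Under $\QQ_\beta$, the conditional mean of $\xi_e$ is $pq\theta_e+O(\theta_e^2)=O(n^{-1/4})$. When~\eqref{eq:good} holds, these means sum to $O(n^{1.42})$. The Azuma--Hoeffding inequality now gives the bounds on $\|D\|_\infty$ and $Z$ required for tameness.
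\end{proof}

By Markov's inequality, Lemma~\ref{lem:tame} gives
\begin{equation}\label{eq:bulkU}
\PP(\T,\ \Delta_0\ge yn^2)\le\exp(-n\psi^*(y)+o(n)).
\end{equation}
This is uniform for $y\le\alpha$, since $\psi^*$ is monotone and Lipschitz. The function $\psi$ is smooth, and $\psi'$ maps $(0,1/(p^2q))$ onto $(0,\infty)$. So the change of measure in the G\"artner--Ellis theorem~\cite[Section~2.3]{DZ} gives, for fixed $y,\eps>0$,
\begin{equation}\label{eq:bulkL}
\PP(\T,\ \Delta_0\ge(y-\eps)n^2)\ge\exp(-n\psi^*(y)-o(n)).
\end{equation}

Now suppose that $|B|=O(n^{0.42})$, that $G-B$ is tame, and that each $v\in B$ has $(p+w_v)(n-|B|)$ neighbours outside $B$. Then
\begin{equation}\label{eq:addB}
\Delta_0(G)=\Delta_0(G-B)+\frac{pn^2}2\sum_{v\in B}w_v^2+o(n^2).
\end{equation}
Indeed, by the bound on the operator norm, the triples meeting $B$ contribute $O(|B|n^{1.52}+|B|^2n)$ to $T$. Outside $B$, the vector $D$ changes by $O(|B|\sqrt n)$ in norm, so its squared norm changes by $O(n^{1.94})$. For $v\in B$ we have $D_v=w_vn+O(|B|)$.

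\begin{proof}[Proof of Theorem~\ref{thm:dense}(i)]
For the upper bound, suppose that $Z=0$ and $\|M\|_\op\le n^{0.51}$. Let $B=\{v:|D_v|>n^{0.8}\}$. Then $|B|\le4n^{0.42}$ and $G-B$ is tame. There are $e^{o(n)}$ choices of $B$ and $(w_v)$. For each choice, the prescribed numbers of neighbours occur with probability at most $\exp(-(n-|B|)\sum I(w_v))$, independently of $G-B$. Apply~\eqref{eq:addB}, and then~\eqref{eq:bulkU} to $G-B$. We obtain $\pi_m(a)\le\exp(-n\phi(\alpha)+o(n))$.

For the lower bound, fix $\eps>0$. Choose $w_1,\dots,w_k$ and $y>0$ such that
\[
y+\frac p2\sum w_i^2>\alpha\qquad\text{and}\qquad\psi^*(y)+\sum I(w_i)\le\phi(\alpha)+\eps.
\]
Work at density $(m+2n^{1.45})/N$, with $B=[k]$. Ask that each $i\in B$ has $\lfloor(p+w_i)(n-k)\rfloor$ neighbours outside $B$, and apply~\eqref{eq:bulkL} to $G-B$. By~\eqref{eq:addB}, there is $\alpha'>\alpha$ such that, with probability at least $\exp(-n(\phi(\alpha)+2\eps))$, we have $\Delta_0\ge\alpha'n^2$ and $|Z|\le2n^{1.45}$. By~\eqref{eq:muj}, some $i\in[m,m+4n^{1.45}]$ satisfies $\pi_i((\alpha'-o(1))n^2)\ge\exp(-n(\phi(\alpha)+2\eps))$. Lemma~\ref{lem:down}(i) completes the proof.
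\end{proof}

\section{Concluding remarks}

For densities bounded away from $1$, and deviations tending to infinity faster than the standard deviation, one case of the upper tail in $G(n,m)$ remains without an explicit rate. This is the case of constant density and $a=\Theta(n^3)$, where the problem is to solve the variational problem of~\cite{CV,DL}. Our arguments say nothing new about it.

It is natural to ask for an analogue of~\eqref{eq:Phi} for larger cliques, or for general subgraphs. Lemma~\ref{lem:var} is special to triangles, since it identifies the quadratic variation with a matrix norm. A replacement for it would be the first step.

\begin{thebibliography}{99}

\bibitem{AS} M. Akhmejanova and M. \v Sileikis, On the upper tail of star counts in random graphs, arXiv:2501.03404.

\bibitem{ADG} J. D. Alvarado, G. Dias do Couto and S. Griffiths, Moderate deviations of triangle counts in the Erd\H os--R\'enyi random graph $G(n,m)$: the lower tail, \emph{European J. Combin.} 129 (2025).

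\bibitem{AGG} J. D. Alvarado, L. Gon\c calves de Oliveira and S. Griffiths, Moderate deviations of triangle counts in sparse Erd\H os--R\'enyi random graphs $G(n,m)$ and $G(n,p)$, arXiv:2305.04326.

\bibitem{Aug} F. Augeri, Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erd\H os--R\'enyi graphs, \emph{Ann. Probab.} 48 (2020).

\bibitem{Cha} S. Chatterjee, The missing log in large deviations for triangle counts, \emph{Random Structures Algorithms} 40 (2012).

\bibitem{CD} S. Chatterjee and A. Dembo, Nonlinear large deviations, \emph{Adv. Math.} 299 (2016).

\bibitem{CV} S. Chatterjee and S. R. S. Varadhan, The large deviation principle for the Erd\H os--R\'enyi random graph, \emph{European J. Combin.} 32 (2011).

\bibitem{CoD} N. Cook and A. Dembo, Large deviations of subgraph counts for sparse Erd\H os--R\'enyi graphs, \emph{Adv. Math.} 373 (2020).

\bibitem{DK} B. DeMarco and J. Kahn, Upper tails for triangles, \emph{Random Structures Algorithms} 40 (2012).

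\bibitem{DL} A. Dembo and E. Lubetzky, A large deviation principle for the Erd\H os--R\'enyi uniform random graph, \emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DE} H. D\"oring and P. Eichelsbacher, Moderate deviations in a random graph and for the spectrum of Bernoulli random matrices, \emph{Electron. J. Probab.} 14 (2009).

\bibitem{Fin} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992).

\bibitem{Fre} D. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975).

\bibitem{GHN} S. Ganguly, E. Hiesmayr and K. Nam, Upper tail behavior of the number of triangles in random graphs with constant average degree, \emph{Combinatorica} 44 (2024).

\bibitem{GGS} C. Goldschmidt, S. Griffiths and A. Scott, Moderate deviations of subgraph counts in the Erd\H os--R\'enyi random graphs $G(n,m)$ and $G(n,p)$, \emph{Trans. Amer. Math. Soc.} 373 (2020).

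\bibitem{HMS} M. Harel, F. Mousset and W. Samotij, Upper tails via high moments and entropic stability, \emph{Duke Math. J.} 171 (2022).

\bibitem{HMS2} M. Harel, F. Mousset and W. Samotij, Upper tails for arithmetic progressions revisited, arXiv:2409.08383.

\bibitem{Jan} S. Janson, Orthogonal decompositions and functional limit theorems for random graph statistics, \emph{Mem. Amer. Math. Soc.} 111 (1994).

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KS} M. Kearns and L. Saul, Large deviation methods for approximate probabilistic inference, \emph{Proc. 14th Conf. on Uncertainty in Artificial Intelligence} (1998).

\bibitem{KRRS} R. Kenyon, C. Radin, K. Ren and L. Sadun, Bipodal structure in oversaturated random graphs, \emph{Int. Math. Res. Not.} (2018).

\bibitem{LZ} E. Lubetzky and Y. Zhao, On the variational problem for upper tails in sparse random graphs, \emph{Random Structures Algorithms} 50 (2017).

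\bibitem{Tal} M. Talagrand, A new look at independence, \emph{Ann. Probab.} 24 (1996).

\end{thebibliography}

\end{document}
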